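\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title[Large and rough final states for anisotropic 4NLS]
{Long range scattering with large or rough final states for the
nonlinear Schr\"odinger equation with higher order anisotropic dispersion}
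\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; Secondary 35B40}
\keywords{Schr\"odinger equation with higher order dispersion,
modified wave operator, large data}

\begin{abstract}
We study the final state problem for the Schr\"odinger equation with
anisotropic fourth order dispersion and the critical nonlinearity
$\lambda|u|^{2/d}u$. Saut and Segata solved it for $d=2$ and small final
states in $H^{0,2}$, with an error $O(t^{-\alpha})$, $\alpha<3/4$. We solve it
for $d\le3$, both signs of $\lambda$ and all final states in $H^{0,s}$,
$s>d/2$. For $s=2$ the error is $O(t^{-1}(\log t)^2)$, which is optimal for
$d=2,3$. In every dimension $d\ge2$ we allow any weight $s>0$ under an explicit
bound on the amplitude, and for $d\ge4$ we treat a dense class of final states
of arbitrary size. The statement is false for $s=0$: some arbitrarily small
final states with continuous, compactly supported Fourier transform are
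attained by no solution.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{4NLS}
i\pt_tu+\frac12\Delta u-\frac14\pt_{x_1}^4u=\lambda|u|^{2/d}u,
\qquad t\in\R,\ x\in\R^d,
\end{equation}
where $u$ is complex valued and $\lambda\in\R$. Equations with this
dispersion describe short laser pulses when fourth order effects are kept in
one variable \cite{FIS}. Their Cauchy problem and solitary waves are studied in
\cite{B}.

Linear waves decay like $t^{-d/2}$ \cite{BKS}. The potential $|u|^{2/d}$ is
therefore of size $1/t$, and it produces a logarithmic correction of the phase.
For a range of larger powers, asymptotically free solutions were constructed in
\cite{SS1}. For the critical power, Segata \cite{S} treated the final state
problem when $d=1$. Saut and Segata \cite{SS2} proved that, when $d=2$, every
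sufficiently small final state in $H^{0,2}$ is attained, with an error
$O(t^{-\alpha})$ for $1/2<\alpha<3/4$. They pointed out that their method is
unlikely to reach $d=3$. For small initial data in two dimensions, see
\cite{HN2}.

More is known when the term $\pt_{x_1}^4u$ is absent. For small final states
and $d\le3$, modified wave operators were obtained by Ozawa \cite{O}, Ginibre
and Ozawa \cite{GO}, and Hayashi and Naumkin \cite{HN1}. Large analytic or
smooth final states in one dimension were considered in \cite{GV,LS}, and
Cazenave and Naumkin \cite{CN} proved modified scattering in all dimensions for
certain oscillating, nonvanishing initial data. Kawamoto and Mizutani \cite{KM}
treated large final states in weighted spaces for the one dimensional
defocusing equation. The strongest result known to us is that of Shen and Wu
\cite{SW}, which covers both signs and all final states in $H^{0,s}$ for
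$d\le3$ and $d/2<s\le2$.

To state our results, put $\rho(\xi)=1+3\xi_1^2$ and define $\mu=\mu(x/t)$ by
\[
\mu_1+\mu_1^3=\frac{x_1}{t},\qquad \mu_j=\frac{x_j}{t}\quad(2\le j\le d).
\]
Given a final state $\psi_+\in L^2(\R^d)$, we look for a solution of
\eqref{4NLS} such that
\begin{equation}\label{FSP}
\lim_{t\to\infty}\|u(t)-u_+(t)\|_{L^2}=0,
\end{equation}
where
\begin{equation}\label{uplus}
\begin{aligned}
u_+(t,x)&=\frac{t^{-d/2}}{\sqrt{\rho(\mu)}}\,\hat\psi_+(\mu)\,
e^{\frac34it\mu_1^4+\frac12it|\mu|^2+iS_+(t,\mu)-i\frac{d\pi}4},\\
S_+(t,\xi)&=-\lambda\rho(\xi)^{-1/d}|\hat\psi_+(\xi)|^{2/d}\log t .
\end{aligned}
\end{equation}
For $d=2$ this is the profile of \cite{SS2}. By a \emph{solution} we mean a
function in $C(\R;L^2)\cap L^{2+4/d}_{loc}(\R;L^{2+4/d})$ that satisfies
\eqref{4NLS} in the sense of distributions.

\begin{theorem}[Large final states]\label{T1}
Let $1\le d\le3$, $\lambda\in\R$ and $d/2<s\le2$. For every
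$\psi_+\in H^{0,s}(\R^d)$ there is a solution $u$ of \eqref{4NLS} such that
\begin{equation}\label{rate}
\|u(t)-u_+(t)\|_{L^2}\le Ct^{-s/2}(\log t)^2,\qquad t\ge3 .
\end{equation}
It is the only solution with $\|u(t)-u_+(t)\|_{L^2}=o(t^{-d/4})$.
\end{theorem}

The next theorem goes beyond the restrictions $s>d/2$ and $d\le3$.

\begin{theorem}[Rough final states and higher dimensions]\label{T2}
Let $\lambda\in\R$.

\noindent
{\rm(i)} Let $d\ge2$, with $0<s\le2$ if $d\le3$ and $0<s\le1$ if $d\ge4$.
Suppose that $\psi_+\in H^{0,s}(\R^d)$, $\hat\psi_+\in L^\infty$ and
\begin{equation}\label{amp}
\Lambda:=\frac{2|\lambda|}{d}\,\|\rho^{-1/2}\hat\psi_+\|_{L^\infty}^{2/d}<\frac s2 .
\end{equation}
Then \eqref{4NLS} has a solution satisfying \eqref{rate}.

\noindent
{\rm(ii)} Let $d\ge4$ and $\psi_+\in\cS(\R^d)$. Suppose that, for some $m>d/2$,
\begin{equation}\label{flat}
|\pt^\beta\hat\psi_+|\le C|\hat\psi_+|^{1-|\beta|/m}\qquad\text{for }|\beta|<m .
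\end{equation}
Then \eqref{4NLS} has a solution satisfying \eqref{rate} with $s=2$.
\end{theorem}

Part (i) allows $\hat\psi_+$ to be discontinuous. Part (ii) has no size
restriction. Condition \eqref{flat} holds if $\hat\psi_+$ is the $m$-th power
of a Schwartz function for an integer $m>d/2$. Such final states include the
Gaussians. They are dense in $L^2$, since every element of $L^2$ is the $m$-th
power of an element of $L^{2m}$.

Let us describe the proofs. We pass to the variables $(\log t,\mu)$, in which
$u_+$ solves an ordinary differential equation and the dispersion becomes an
operator $G$. The main step for large data is that the flow linearized at $u_+$
grows more slowly than every power of $t$ (Proposition \ref{linear}). The
scheme of this step is that of Shen and Wu \cite{SW}: on long intervals of
$\log t$, one freezes coefficients at low frequencies and corrects the $L^2$
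norm at high frequencies. The nilpotent structure behind it was observed by
Banica and Vega \cite{BV}. The correction in \cite{SW} is built from
$(-\Delta)^{-1}$. Our operator $G$ is of fourth order, has variable
coefficients, degenerates as $|\mu_1|\to\infty$, and does not commute with
complex conjugation. We write it as a sum of squares and build the correction
from its resolvent, by the classical integral formula for Sylvester's equation.
Theorem \ref{T2} (ii) combines Proposition \ref{linear} with a high order
expansion, in the spirit of \cite{LS}.

In Theorem \ref{T2} (i) the error may decay too slowly for a contraction
argument. We use instead a pointwise inequality which controls the $L^2$
distance between a bounded function and an arbitrary solution. It is an
analogue of the inequality of Cazenave and Haraux \cite{CH} for the logarithmic
nonlinearity. The solution is then obtained by compactness, as in Nakanishi's
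work \cite{N} on the short range case.

\begin{remark}
We do not know whether \eqref{amp} can be removed. General large final states
remain open when $s\le d/2$ or $d\ge4$. No uniqueness is claimed in Theorem
\ref{T2}.
\end{remark}

One might hope that \eqref{FSP} is solvable for every $\psi_+\in L^2$. We show
that it is not, and that the rate in Theorem \ref{T1} for $s=2$ cannot be
improved.

\begin{theorem}[Optimality and nonexistence]\label{T3}
Let $\lambda\ne0$.

\noindent
{\rm(i)} Let $d=2$ or $3$ and $0\ne\psi_+\in H^{0,2}(\R^d)$. Then every solution
of \eqref{4NLS} satisfies
\[
\limsup_{t\to\infty}\ t(\log t)^{-2}\|u(t)-u_+(t)\|_{L^2}>0 .
\]

\noindent
{\rm(ii)} Let $d\ge2$. There are final states $\psi_+$, with $\hat\psi_+$
continuous, compactly supported and arbitrarily small in $L^2\cap L^\infty$,
for which no solution of \eqref{4NLS} satisfies \eqref{FSP}.
\end{theorem}

All proofs apply to the equation without $\pt_{x_1}^4u$, on taking $\mu=x/t$,
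$\rho=1$ and $G=-\Delta/(2t)$. Theorem \ref{T1} then gives back the existence
result and the $L^2$ rate of \cite{SW}. To our knowledge, Theorems \ref{T2} and
\ref{T3} are new for that equation too.

We use the following notation. The Fourier transform is unitary, and $H^{0,s}$
is the space of $\psi$ with $\hat\psi\in H^s$. We write $\|\cdot\|$ for the
$L^2$ norm and for the operator norm on $L^2$, and
$\langle f,g\rangle=\int f\bar g$. We put $D=-i\nabla$,
$D_\perp=(D_2,\dots,D_d)$ and
\[
p=\frac2d,\quad r=2+2p,\quad F(z)=|z|^pz,\quad b=\rho^{-1/d},\quad
\omega(\xi)=\frac12|\xi|^2+\frac14\xi_1^4 .
\]
The variables $t$ and $\tau$ are always related by $\tau=\log t$. Finally,
\[
\phi=\hat\psi_+,\qquad q=\lambda b|\phi|^p,\qquad w(\tau)=\phi e^{-iq\tau},
\]
so that $i\pt_\tau w=qw=\lambda bF(w)$. Constants may depend on $d$, $\lambda$,
$s$ and $\phi$.

Section \ref{S2} contains the linear estimates. Theorems \ref{T1}, \ref{T2} and
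\ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Linear Estimates}\label{S2}

We begin with standard estimates; see \cite{KPV}.

\begin{lemma}\label{Str}
Let $I$ be an interval and $t_0\in I$. If $u\in C(I;L^2)$ and
$i\pt_tu-\omega(D)u=f\in L^1(I;L^2)$, then
\[
\|u\|_{L^\infty(I;L^2)}+\|u\|_{L^r(I\times\R^d)}
+\sum_{j=1}^d\||D_j|^{1/2}u\|_{L^\infty_{x_j}L^2}
\le C(\|u(t_0)\|+\|f\|_{L^1(I;L^2)}).
\]
The last norm on the left is in $L^2$ with respect to $t\in I$ and the
variables $x_k$, $k\ne j$.
\end{lemma}

\begin{proof}
By Minkowski's inequality we may take $f=0$. The symbol $\omega$ is a sum of
functions of one variable whose second derivatives are at least $1$. Hence the
kernel of $e^{-it\omega(D)}$ is $O(|t|^{-d/2})$ by van der Corput's lemma, and
the $L^r$ bound follows by the $TT^*$ argument. For the last term, change
variables $\xi_j\mapsto\omega(\xi)$ on each half line, and use Plancherel's
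theorem and $|\pt_j\omega|\ge|\xi_j|$.
\end{proof}

By H\"older's inequality,
\[
\|F(u)-F(u')\|_{L^1(I;L^2)}\le C|I|^{1/2}(\|u\|_{L^r}+\|u'\|_{L^r})^p\|u-u'\|_{L^r},
\]
where the $L^r$ norms are over $I\times\R^d$. As in \cite{T}, it follows that
any datum in $L^2$, prescribed at any time, determines a unique solution of
\eqref{4NLS}. Its $L^2$ norm is conserved, and $\|u\|_{L^r(I\times\R^d)}$ is
bounded in terms of this norm and $|I|$.

Next we change variables. For $t\ge1$ let
\[
(M(t)f)(x)=t^{-d/2}\rho(\mu)^{-1/2}
e^{\frac34it\mu_1^4+\frac12it|\mu|^2-i\frac{d\pi}4}f(\mu).
\]
Since $dx=t^d\rho\,d\mu$, the operator $M(t)$ is unitary on $L^2$. It maps $\cS$
onto $\cS$, and $u_+(t)=M(t)w(\tau)$.

\begin{lemma}\label{Glem}
If $u(t)=M(t)v(\tau)$, then $t(i\pt_t-\omega(D))u=M(t)(i\pt_\tau-G)v$, where
\begin{equation}\label{G}
G=G(\tau)=\frac1t\Big\{\frac12|D_\perp|^2+\frac12Z(1+\mu_1^2)Z+\frac14Q^2+c_0\Big\}
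\end{equation}
and
\[
Z=\rho^{-1/2}D_1\rho^{-1/2},\qquad Q=\mu_1Z+Z\mu_1+t^{-1}Z^2,\qquad
c_0=\frac{3\mu_1^2-1}{2\rho^3}.
\]
\end{lemma}

\begin{proof}
The variables separate, and $x_2,\dots,x_d$ give the term $|D_\perp|^2/(2t)$ as
for the usual Schr\"odinger equation. So let $d=1$. Differentiation gives
\[
M^{-1}DM=\mu+t^{-1}Z,\qquad
M^{-1}i\pt_tM=i\pt_t+\omega(\mu)+\frac1{2t}\big(\omega'(\mu)Z+Z\omega'(\mu)\big).
\]
We have $(\mu+t^{-1}Z)^2=\mu^2+t^{-1}Q$. Since $[Z,a]=-i\rho^{-1}a'$ for a
function $a$, we also have $[Z,[Z,\mu^2]]=4c_0$ and
\[
\mu^2Q+Q\mu^2=2(\mu^3Z+Z\mu^3)+2t^{-1}Z\mu^2Z+4t^{-1}c_0 .
\]
Inserting these identities into $\omega(\mu+t^{-1}Z)$ gives \eqref{G}.
\end{proof}

Expanding \eqref{G}, we find
\begin{equation}\label{Gexp}
G=t^{-1}G_1+t^{-2}G_2+t^{-3}G_3,\qquad
G_1=\tfrac12(\rho^{-1}D_1^2+|D_\perp|^2)+G_0 .
\end{equation}
Here $G_0,G_2,G_3$ are differential operators in $\mu_1$ of orders $1,3,4$,
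whose coefficients are bounded together with all their derivatives. Equation
\eqref{4NLS} becomes
\begin{equation}\label{veq}
i\pt_\tau v=Gv+\lambda bF(v),
\end{equation}
and $\|u(t)-u_+(t)\|=\|v(\tau)-w(\tau)\|$.

By Lemma \ref{Glem}, $G$ generates a unitary propagator which preserves $\cS$.
If $z\in C(I;L^2)$ and $i\pt_\tau z-Gz=f\in L^1(I;L^2)$, then Duhamel's formula
holds and
\begin{equation}\label{mass}
\pt_\tau\|z\|^2=2\im\langle f,z\rangle .
\end{equation}
Since $|c_0|\le1/2$, we have $G\ge-1/2$ on $\cS$. We denote its Friedrichs
extension by the same letter.

\begin{lemma}\label{res}
Let $R\ge1$, $\nu\in\R$ and $\cR_\nu=(G+R+i\nu)^{-1}$. Then $\cR_\nu$ is $C^1$ in
$\tau\ge0$ and, for $\theta\in C_c^\infty(\R^d)$,
\[
\|\cR_\nu\|+\|\pt_\tau\cR_\nu\|\le\frac{C}{R+|\nu|},\qquad
\|\nabla(\theta\cR_\nu f)\|\le\frac{C_\theta t^{1/2}}{(R+|\nu|)^{1/2}}\|f\| .
\]
\end{lemma}

\begin{proof}
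By \eqref{G},
\begin{equation}\label{coer}
\|f\|^2+t^{-1}\big(\|D_\perp f\|^2+\|Zf\|^2+\|\mu_1Zf\|^2+\|Qf\|^2\big)
\le C\|(G+1)^{1/2}f\|^2 .
\end{equation}
Moreover,
\[
t^{-1}Z^2=Q-2\mu_1Z+i\rho^{-1},\qquad
\pt_\tau G=-G-\frac1{4t^2}(QZ^2+Z^2Q).
\]
Hence the form domain of $G$ does not depend on $\tau$, the form is smooth in
$\tau$, and $|\langle(\pt_\tau G)f,f\rangle|\le C\|(G+1)^{1/2}f\|^2$. The spectral
theorem gives
\[
\|\cR_\nu\|+\|(G+1)^{1/2}\cR_\nu\|^2\le C(R+|\nu|)^{-1}.
\]
The first claim now follows from $\pt_\tau\cR_\nu=-\cR_\nu(\pt_\tau G)\cR_\nu$,
and the second from \eqref{coer}.
\end{proof}

For the rest of this section, $\phi$ is uniformly H\"older continuous and tends
to zero at infinity. Linearizing \eqref{veq} at $w$ gives
\begin{equation}\label{lin}
i\pt_\tau z=Gz+Az+B\bar z,\qquad
A=\Big(1+\frac p2\Big)q,\quad B=\frac p2\,q\,\frac{w^2}{|w|^2},
\end{equation}
with $B=0$ where $\phi=0$. For some $\gamma\in(0,1)$ and all $\tau\ge1$,
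\begin{equation}\label{AB}
|A|+|B|+|\pt_\tau B|\le C|\phi|^p,\qquad \|A\|_{C^\gamma}+\|B\|_{C^\gamma}\le C\tau .
\end{equation}
We first replace $G$ by a number. The following lemma corresponds to the
Fuchsian system of \cite{SW}; see also \cite{BV}.

\begin{lemma}\label{ode}
Fix $\mu\in\R^d$ and $g_0\ge0$, and let $g=g_0e^{-\tau}$. Every solution of
$i\dot z=gz+Az+B\bar z$ satisfies
\[
|z(\tau)|\le C(1+|\tau-\tau'|)\,|z(\tau')|,
\]
with $C$ independent of $\mu$ and $g_0$.
\end{lemma}

\begin{proof}
We may assume $\phi(\mu)\ne0$. Write $z=(y_1+iy_2)w/|w|$ with $y_1,y_2$ real.
Then
\[
\dot y_1=gy_2,\qquad \dot y_2=-(g+pq)y_1 .
\]
Let $g_*=2p\|q\|_{L^\infty}+1$. While $g\ge g_*$, the quantity
$y_1^2+g(g+pq)^{-1}y_2^2$ is comparable to $|z|^2$. Its derivative is
$-pqg(g+pq)^{-2}y_2^2=O(g^{-1}|z|^2)$, and $\int_{g\ge g_*}g^{-1}d\tau\le1/g_*$.
So $|z|$ changes by at most a bounded factor in this region.

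If $g(\tau_1)\le g_*$, put $\tilde y_2=y_2+pq(\tau-\tau_1)y_1$ for $\tau\ge\tau_1$.
The pair $(y_1,\tilde y_2)$ solves a linear system with coefficients
$O((1+\tau-\tau_1)^2e^{-(\tau-\tau_1)})$. Its size therefore stays comparable to
$|z(\tau_1)|$. Combining the two regions proves the lemma.
\end{proof}

Let $U(\tau,\tau')$ be the propagator of \eqref{lin}, which is linear over $\R$.

\begin{proposition}\label{linear}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\|U(\tau,\tau')\|\le C_\varepsilon e^{\varepsilon|\tau-\tau'|},\qquad\tau,\tau'\ge1 .
\]
\end{proposition}

\begin{proof}
By \eqref{mass}, $\|U(\tau,\tau')\|\le e^{C|\tau-\tau'|}$. It suffices to find
$C_0$ such that, for every $L\ge1$ and all sufficiently large $T$,
\begin{equation}\label{block}
\|U(\tau,\tau')\|\le C_0L\qquad\text{for }\tau,\tau'\in I:=[\log T,\log T+L].
\end{equation}
Indeed, we can then choose $L$ with $C_0L\le e^{\varepsilon L}$ and iterate.

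Fix $L$ and $\tau'\in I$. Let $z$ solve \eqref{lin} with $\|z(\tau')\|=1$, so that
$\|z\|\le K:=e^{CL}$ on $I$. Below, $o(1)$ denotes a number, function or operator
whose norm tends to zero as $T\to\infty$, uniformly in $\tau,\tau'\in I$ and in
$z$, when all other parameters are fixed.

\smallskip
\noindent{\it Step 1: localization in frequency.}
Let $\chi$ be smooth, real, even and constant outside a compact set, and put
$\chi^T=\chi(D/\sqrt T)$. This operator commutes with complex conjugation. If
$\chi\in C_c^\infty$, the kernel of $[\chi^T,a]$ is a constant multiple of
\[
(a(\mu')-a(\mu))\,T^{d/2}\check\chi(\sqrt T(\mu-\mu')).
\]
Schur's test gives $\|[\chi^T,a]\|\le C_\chi T^{-\gamma/2}\|a\|_{C^\gamma}$. If $a$
is bounded together with all its derivatives, integration by parts also gives
$\|[\chi^T,a]D^\beta\|\le C_{\chi,a,\beta}T^{(|\beta|-1)/2}$. Adding a constant to
$\chi$ does not affect these commutators. By \eqref{Gexp} and \eqref{AB}, the
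commutators of $\chi^T$ with $G$, $A$ and $B$ are therefore $o(1)$. Hence
$\chi^Tz$ solves \eqref{lin} with an additional source term $o(1)$.

\smallskip
\noindent{\it Step 2: high frequencies.}
For $N\ge1$ choose an even function $0\le\chi_0\le1$, equal to $0$ for $|k|\le N$
and to $1$ for $|k|\ge2N$, such that $\chi_0$ and $(1-\chi_0^2)^{1/2}$ are smooth.
Let $\zeta=\chi_0^Tz$. Then
\[
f:=i\pt_\tau\zeta-G\zeta=A\zeta+B\bar\zeta+o(1),
\]
and \eqref{mass} gives
\begin{equation}\label{hi1}
\pt_\tau\|\zeta\|^2=-2\im\int\bar B\zeta^2d\mu+o(1).
\end{equation}
For $R\ge1$ consider the symmetric bilinear form
\[
\cB(f_1,f_2)=\frac1{2\pi}\int_\R\int_{\R^d}\bar B\,(\cR_\nu f_1)(\cR_{-\nu}f_2)\,d\mu\,d\nu .
\]
By Lemma \ref{res}, the forms $\cB$ and $\pt_\tau\cB$ have norms at most $C/R$ on
$L^2\times L^2$. We have $(G+R)\cR_{\pm\nu}=1\mp i\nu\cR_{\pm\nu}$. Also,
\[
\frac1{2\pi}\int_{-n}^n\cR_\nu\,d\nu=\frac1\pi\arctan\frac{n}{G+R}
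\longrightarrow\frac12\quad\text{strongly as }n\to\infty .
\]
Thus, for $f_1,f_2\in\cS$, the terms containing the factor $\nu$ cancel and
\[
\cB((G+R)f_1,f_2)+\cB(f_1,(G+R)f_2)=\int\bar Bf_1f_2\,d\mu .
\]
It follows that
\begin{equation}\label{nf}
i\pt_\tau[\cB(\zeta,\zeta)]=\int\bar B\zeta^2d\mu-2R\cB(\zeta,\zeta)
+2\cB(f,\zeta)+i(\pt_\tau\cB)(\zeta,\zeta).
\end{equation}
This holds first when $\zeta(\tau')\in\cS$ and $f\in C(I;\cS)$. Its integrated
form extends to our $\zeta$ by approximation in Duhamel's formula. Therefore
\begin{equation}\label{hi2}
\Big|\int_{\tau'}^{\tau}\int\bar B\zeta^2d\mu\,d\sigma\Big|
\le\frac{CK^2L}{R}+2RL\sup_I|\cB(\zeta,\zeta)|+o(1).
\end{equation}

We now use the frequency support of $\zeta$. Given $\kappa>0$, choose
$\theta\in C_c^\infty$ with $|(1-\theta)B|\le\kappa$ for all $\tau$. This is
possible by \eqref{AB}. The operator $1-\chi_0^T$ maps $L^2$ into $H^4$, which
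lies in the domain of $G$. Hence
\[
\theta\cR_\nu\chi_0^T=\chi_0^T\theta\cR_\nu+[\theta,\chi_0^T]\cR_\nu
+\theta\cR_\nu[\chi_0^T,G]\cR_\nu .
\]
Since $\|\chi_0^Th\|\le(N\sqrt T)^{-1}\|\nabla h\|$, Lemma \ref{res} and Step 1 give
\[
\|B\cR_\nu\zeta\|\le CK\Big(\frac{\kappa+o(1)}{R+|\nu|}
+\frac{C_\theta e^{L/2}}{N(R+|\nu|)^{1/2}}\Big),
\]
uniformly in $\nu$. Multiplying by $\|\cR_{-\nu}\zeta\|\le CK(R+|\nu|)^{-1}$ and
integrating, we get
\[
|\cB(\zeta,\zeta)|\le CK^2(\kappa+C_\theta e^{L/2}N^{-1})+o(1).
\]
Choose $R$ large, then $\kappa$ small, and then $N$ large, so that the right side
of \eqref{hi2} is at most $1+o(1)$. By \eqref{hi1},
\begin{equation}\label{hi3}
\|\zeta(\tau)\|^2\le3+o(1).
\end{equation}

\smallskip
\noindent{\it Step 3: low frequencies.}
Now $N$ is fixed. For $0<\delta<1$ choose finitely many real even functions
$\chi_l\in C_c^\infty$, $l\ge1$, with $\chi_0^2+\sum_{l\ge1}\chi_l^2=1$, such that
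$\chi_l$ is supported within distance $\delta$ of two points $\pm k_l$,
$|k_l|\le2N$. Let $z_l=\chi_l^Tz$. By \eqref{Gexp} and Plancherel's theorem,
\[
\|(G-g_l)z_l\|\le CN\delta\|z_l\|+o(1),\qquad
g_l=\frac{T}{2t}\big(\rho(\mu)^{-1}k_{l,1}^2+|k_{l,\perp}|^2\big).
\]
At each point $\mu$, the function $g_l$ has the form required in Lemma
\ref{ode}. Duhamel's formula for that ordinary differential equation yields
\[
\sup_I\|z_l\|\le C_1L\Big(\|z_l(\tau')\|+CN\delta L\sup_I\|z_l\|\Big)+o(1),
\]
where $C_1$ is independent of $L$, $N$ and $\delta$. For small $\delta$ we obtain
$\sup_I\|z_l\|\le2C_1L\|z_l(\tau')\|+o(1)$. Together with \eqref{hi3}, this gives
\[
\|z(\tau)\|^2=\|\zeta(\tau)\|^2+\sum_{l\ge1}\|z_l(\tau)\|^2\le3+4C_1^2L^2+o(1),
\]
which proves \eqref{block}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

An \emph{approximate solution} is a function $v_a$, defined for large $\tau$,
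which is $C^1$ with values in $L^2$ and continuous with values in $H^4$. Its
residual is
\[
E=i\pt_\tau v_a-Gv_a-\lambda bF(v_a).
\]
The following proposition holds in every dimension.

\begin{proposition}\label{pert}
Let $\phi$ be uniformly H\"older continuous and tend to zero at infinity. Let
$v_a$ be an approximate solution such that
\[
\|v_a-w\|_{L^\infty}\to0,\qquad\|E\|\le C\tau^2e^{-\alpha\tau}
\quad\text{for some }\alpha>d/4 .
\]
Then \eqref{4NLS} has a solution $u=Mv$ with $\|v-v_a\|\le C\tau^2e^{-\alpha\tau}$
for large $\tau$. It is the only solution with $\|v-v_a\|=o(e^{-d\tau/4})$.
\end{proposition}

\begin{proof}
Let $I_n=[n,n+1]$ and
\[
\|z\|_{Y(I)}^r=\int_I\int e^{-\tau}b^2|z|^rd\mu\,d\tau,\qquad
\|z\|_{X_n}=\sup_{I_n}\|z\|+\|z\|_{Y(I_n)} .
\]
The $Y(I)$ norm of $z$ is the space-time $L^r$ norm of $Mz$ over the
corresponding interval of $t$. Lemma \ref{Str} and H\"older's inequality give,
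for intervals $I\subset I_n$,
\begin{align}
\|z\|_{Y(I)}&\le C\big(\sup\nolimits_I\|z\|+\|i\pt_\tau z-Gz\|_{L^1(I;L^2)}\big),\label{Y1}\\
\|b|z_1|^pz_2\|_{L^1(I;L^2)}&\le Ce^{n/2}\|z_1\|_{Y(I)}^p\|z_2\|_{Y(I)} .\label{Y2}
\end{align}

The equation for $z=v-v_a$ is
\begin{equation}\label{zeq}
i\pt_\tau z=Gz+Az+B\bar z+\cN(z)-E,
\end{equation}
where $\cN(z)=\lambda b\{F(v_a+z)-F(v_a)-F'(w)z\}$ and $F'$ is the real
differential. The map $F'$ is continuous and homogeneous of degree $p$, and
$\|v_a-w\|_{L^\infty}\to0$. Hence, for every $\delta>0$ and all large $\tau$,
\[
|\cN(z_1)-\cN(z_2)|\le b\big(\delta+C_\delta(|z_1|^p+|z_2|^p)\big)|z_1-z_2| .
\]
Since $pd/4=1/2$, \eqref{Y2} shows that if $\|z_j\|_{X_n}\le\eta e^{-dn/4}$ for
$j=1,2$ and $n$ is large, then
\begin{equation}\label{Nest}
\|\cN(z_1)-\cN(z_2)\|_{L^1(I_n;L^2)}\le(\delta+CC_\delta\eta^p)\|z_1-z_2\|_{X_n}.
\end{equation}

Let $\cK f(\tau)=\int_\tau^\infty U(\tau,\sigma)(if(\sigma))\,d\sigma$. This
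function solves \eqref{lin} with the source term $f$. By Proposition
\ref{linear} with $\varepsilon=d/8$ and \eqref{Y1},
\begin{equation}\label{Kest}
\|\cK f\|_{X_n}\le C\sum_{m\ge n}e^{d(m-n)/8}\|f\|_{L^1(I_m;L^2)} .
\end{equation}
On $C([n_0,\infty);L^2)$ we use the two norms
\[
\|z\|_*=\sup_{n\ge n_0}n^{-2}e^{\alpha n}\|z\|_{X_n},\qquad
\|z\|_{**}=\sup_{n\ge n_0}e^{dn/4}\|z\|_{X_n}.
\]
Choose $\delta$ small, then $\eta$ small, and then $n_0$ large. By \eqref{Nest}
and \eqref{Kest}, the map $z\mapsto\cK\cN(z)$ has Lipschitz constant at most
$1/2$, in both norms, on the set $\|z\|_{**}\le\eta$. Also $\|\cK E\|_*\le C_2$,
with $C_2$ independent of $n_0$. For large $n_0$ the ball $\|z\|_*\le2C_2$ lies in
that set, because $\alpha>d/4$. Hence
\begin{equation}\label{fix}
z=\cK(\cN(z)-E)
\end{equation}
has a solution in this ball. Then $u=M(v_a+z)$ solves \eqref{4NLS} for
$t\ge e^{n_0}$, and it extends to all times.

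Let $u'=M(v_a+z')$ be a solution with $\|z'\|=o(e^{-d\tau/4})$. Since $v_a$ is
bounded, $|F(v_a+z')-F(v_a)|\le C(|z'|+|z'|^{1+p})$. By \eqref{Y1} and \eqref{Y2},
the function $y(\sigma)=\|z'\|_{Y([n,\sigma])}$ satisfies
\[
y(\sigma)\le o(e^{-dn/4})+Ce^{n/2}y(\sigma)^{1+p},\qquad\sigma\in I_n .
\]
It is continuous and $y(n)=0$. Hence $\|z'\|_{X_n}=o(e^{-dn/4})$, and
$\|z'\|_{**}\le\eta$ after increasing $n_0$. Proposition \ref{linear} gives
$U(\tau,\sigma)z'(\sigma)\to0$ as $\sigma\to\infty$, so $z'$ satisfies \eqref{fix}.
The Lipschitz bound in $\|\cdot\|_{**}$ gives $z'=z$ for large $\tau$, and
therefore $u'=u$.
\end{proof}

We now construct $v_a$. Let $\varphi\in C_c^\infty$ be even and nonnegative, with
$\int\varphi=1$ and support in the unit ball. Let $P=P(\tau)$ be convolution
with $t^{d/2}\varphi(t^{1/2}\cdot)$.

\begin{lemma}\label{app}
Let $\phi\in H^s\cap L^\infty$, where $0<s\le1$, or $0<s\le2$ and $d\le3$. Then
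$v_a=Pw$ is an approximate solution, and for $\tau\ge1$,
\[
\|v_a-w\|+\|Gv_a\|+\|E\|\le C\tau^2e^{-s\tau/2}.
\]
If $s=2$, then also $\|w\|_{H^2}\le C\tau^2$.
\end{lemma}

\begin{proof}
Let $\delta_h^2f=f(\cdot+h)+f(\cdot-h)-2f$. We first show that
\begin{equation}\label{sd}
\|\delta_h^2w\|+\|\delta_h^2(qw)\|\le C\tau^2|h|^s,\qquad|h|\le1 .
\end{equation}
Both $w$ and $qw$ have the form $\Psi(b,\phi)$, where
\[
\Psi(\beta,z)=(\lambda\beta|z|^p)^jz\,e^{-i\lambda\tau\beta|z|^p},\qquad j=0,1 .
\]
For $\beta,\beta'\in[0,1]$ and $|z|,|z'|\le\|\phi\|_{L^\infty}$ we have
\begin{equation}\label{lip}
|\Psi(\beta,z)-\Psi(\beta',z')|\le C\tau(|z-z'|+|z||\beta-\beta'|).
\end{equation}
This proves \eqref{sd} for $s\le1$.

Let $d\le3$. We claim that
\begin{equation}\label{chain}
\|\Psi(b,f)\|_{H^2}\le C\tau^2\|f\|_{H^2}\qquad
\text{if }\|f\|_{L^\infty}\le\|\phi\|_{L^\infty}.
\end{equation}
For constant $b$ this is essentially \cite[Lemmas 2.1 and 2.2]{SW}; we include
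the argument. Put $p_0=\min(p,1)>1/2$. In the definition of $\Psi$, replace $|z|$
by $|z|_\epsilon=(|z|^2+\epsilon^2)^{1/2}$, $0<\epsilon<1$. Then the derivatives of
$\Psi(b,f)$ of order at most two are bounded by
\[
C\tau^2\big(|f|+|\nabla f|+|\nabla^2f|+|f|_\epsilon^{p_0-1}|\nabla f|^2\big).
\]
Let $g$ be $\re f$ or $\im f$, and let
$J=\int|g|_\epsilon^{2p_0-2}(\pt_kg)^4$, which is finite. The function
$H(y)=\int_0^y|\sigma|_\epsilon^{2p_0-2}d\sigma$ satisfies
$|H(y)|\le C|y||y|_\epsilon^{2p_0-2}$, because $p_0>1/2$. Hence
\[
J=-3\int H(g)(\pt_kg)^2\pt_k^2g\le CJ^{1/2}\|g\|_{L^\infty}^{p_0}\|\pt_k^2g\| .
\]
As $|f|_\epsilon^{p_0-1}\le|g|_\epsilon^{p_0-1}$, letting $\epsilon\to0$ proves
\eqref{chain}.

Let $\phi_h$ be the mollification of $\phi$ by $\varphi$ at scale $|h|$. Then
$\|\phi-\phi_h\|\le C|h|^s$ and $\|\phi_h\|_{H^2}\le C|h|^{s-2}$. Applying
\eqref{chain} to $\phi_h$, and \eqref{lip} to the pair $\phi,\phi_h$, we obtain
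\eqref{sd} for $s\le2$.

Each of the operators $P-1$, $\pt_\tau P$, $t^{-1}\Delta P$ and $t^{-2}\Delta^2P$
has the form
\[
f\longmapsto\int_{|h|\le1}k(h)\,\delta^2_{h/\sqrt t}f\,dh
\]
with a fixed bounded function $k$. Indeed, their kernels are even and have
integral zero. By \eqref{sd}, they map $w$ and $qw$ to functions of norm at most
$C\tau^2t^{-s/2}$. By \eqref{Gexp},
\[
\|Gf\|\le C(t^{-1}\|f\|+t^{-1}\|\Delta f\|+t^{-2}\|\Delta^2f\|).
\]
This gives the bounds for $v_a-w$ and $Gv_a$. Finally,
\[
E=i(\pt_\tau P)w-Gv_a+(P-1)(qw)+\lambda b(F(w)-F(v_a)),
\]
and $|F(w)-F(v_a)|\le C|w-v_a|$ because both functions are bounded by
$\|\phi\|_{L^\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $s>d/2$, the function $\phi\in H^s$ belongs to $C^\gamma$ for some
$\gamma\in(0,1)$ and tends to zero at infinity. By \eqref{lip},
$\|Pw-w\|_{L^\infty}\le C\tau t^{-\gamma/2}$. By Lemma \ref{app}, Proposition
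\ref{pert} applies with $v_a=Pw$ and $\alpha=s/2>d/4$. Since
$\|v_a-w\|\le C\tau^2e^{-s\tau/2}=o(e^{-d\tau/4})$, we obtain the uniqueness
statement and \eqref{rate} for large $t$. On bounded intervals of $t$,
\eqref{rate} follows from conservation of the $L^2$ norm.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

The point of the next inequality is that its right side contains no higher
power of $|z-a|$.

\begin{lemma}\label{point}
If $0<p\le1$ and $a,z\in\C$, then
\[
\big|\im\big[(F(z)-F(a))\overline{(z-a)}\big]\big|\le p|a|^p|z-a|^2 .
\]
\end{lemma}

\begin{proof}
The left side equals $\big||z|^p-|a|^p\big|\,|\im(z\bar a)|$. We may assume $a=1$
and $z=ye^{i\vartheta}$ with $y>0$. By the Cauchy--Schwarz inequality,
$2y\cos\vartheta+|y^2-1||\sin\vartheta|\le y^2+1$. In other words,
$|y^2-1||\sin\vartheta|\le|z-1|^2$. It remains to check that
$y|y^p-1|\le p|y^2-1|$. This follows by concavity: $y^p-1\le p(y-1)$ for $y\ge1$,
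and $1-y^p\le py^{p-1}(1-y)$ for $y\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} {\rm(i)}]
Let $v_a=Pw$, and fix $\Lambda<\Lambda'<s/2$. The function $\log b$ is Lipschitz,
and $P$ averages over balls of radius $t^{-1/2}$. Hence there is $\tau_1\ge1$
such that $p|\lambda|b|v_a|^p\le\Lambda'$ for $\tau\ge\tau_1$.

For integers $n>\tau_1$, let $u_n=Mv_n$ be the solution of \eqref{4NLS} with
$v_n(n)=v_a(n)$, and put $z_n=v_n-v_a$. We have
$bF(v_n)\in L^1_{loc}(L^2)$, so \eqref{mass} applies. Lemma \ref{point} gives
\[
\big|\pt_\tau\|z_n\|^2\big|\le2\Lambda'\|z_n\|^2+2\|E\|\|z_n\|,\qquad\tau\ge\tau_1 .
\]
By Gronwall's inequality and Lemma \ref{app},
\[
\|z_n(\tau)\|\le\int_\tau^ne^{\Lambda'(\sigma-\tau)}\|E(\sigma)\|\,d\sigma
\le C\tau^2e^{-s\tau/2},\qquad\tau_1\le\tau\le n .
\]
Thus, with $C$ independent of $n$,
\begin{equation}\label{unif}
\|u_n(t)-u_+(t)\|\le Ct^{-s/2}(\log t)^2,\qquad e^{\tau_1}\le t\le e^n .
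\end{equation}

We have $\|u_n(t)\|\le\|\phi\|$ for all $t$. For each compact interval $I$, the
sequence $u_n$ is therefore bounded in $L^r(I\times\R^d)$, and $F(u_n)$ is
bounded in $L^2(I\times\R^d)$. Hence $\pt_tu_n$ is bounded in $L^2(I;H^{-4})$,
and Lemma \ref{Str} shows that $u_n$ is bounded in $L^2(I;H^{1/2}_{loc})$. By the
Aubin--Lions lemma, a subsequence converges in $L^2_{loc}(\R^{1+d})$ and almost
everywhere to some $u\in L^\infty(\R;L^2)\cap L^r_{loc}(\R;L^r)$.

Along this subsequence, $F(u_n)\to F(u)$ weakly in $L^2(I\times\R^d)$, so $u$
satisfies \eqref{4NLS}. Since $F(u)\in L^1_{loc}(\R;L^2)$, Duhamel's formula shows
that $u\in C(\R;L^2)$. Fatou's lemma in \eqref{unif} gives \eqref{rate} for almost
every $t\ge e^{\tau_1}$. Continuity and the $L^2$ bound give it for all $t\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} {\rm(ii)}]
We construct an approximate solution of high order. Let $g=|\phi|^{1/m}$ and
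$\Omega=\{g>0\}$. Every positive power of $g$ belongs to $L^2\cap L^\infty$. By
\eqref{flat} and the boundedness of the derivatives of $\phi$, we have
$|\pt^\beta\phi/\phi|\le C_\beta g^{-|\beta|}$ on $\Omega$ for every $\beta$.

Let $\cA_k$ be the space of polynomials in $\tau$ whose coefficients $a$ are
smooth on $\Omega$ and satisfy $|\pt^\beta a|\le C_\beta g^{-k-|\beta|}$ for every
$\beta$. Then
\[
\cA_k\subset\cA_{k+1},\quad\pt_{\mu_j}\cA_k\subset\cA_{k+1},\quad
\cA_k\cA_l\subset\cA_{k+l},\quad q\in\cA_0,\quad\pt_{\mu_j}w/w\in\cA_1 .
\]
On $\Omega$ we look for $\tilde v=we^{\Theta}$, where
$\Theta=\sum_{j=1}^Jt^{-j}\Theta_j$ and $\Theta_j\in\cA_{2j}$. Its residual is
\begin{equation}\label{wkb}
\tilde v\big\{i\pt_\tau\Theta-\tilde v^{-1}G\tilde v-q(e^{p\re\Theta}-1)\big\}.
\end{equation}
Expand the expression in braces in powers of $t^{-1}$. The operator $G_n$ in
\eqref{Gexp} has order at most $2n$, so the coefficient of $t^{-j}$ belongs to
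$\cA_{2j}$. For $j\le J$ this coefficient is
\[
i(\pt_\tau-j)\Theta_j-pq\re\Theta_j-f_j,
\]
where $f_j\in\cA_{2j}$ depends only on $w$ and $\Theta_1,\dots,\Theta_{j-1}$. It
vanishes if
\[
(\pt_\tau-j)\re\Theta_j=\im f_j,\qquad
(\pt_\tau-j)\im\Theta_j=-pq\re\Theta_j-\re f_j .
\]
The operator $\pt_\tau-j$ is invertible on polynomials in $\tau$ and preserves
the degree. These equations thus determine $\Theta_j\in\cA_{2j}$ recursively.
Since $f_1=w^{-1}G_1w$, the degree of $\Theta_1$ is at most two.

Since $m>d/2\ge2$, we can choose $0<\kappa<1/2$ and $\epsilon>0$ with
$\alpha:=\kappa(m-\epsilon)>d/4\ge1$. We then choose $J$ with
$(J+1)(1-2\kappa)>\alpha$. On the set $\{g\ge t^{-\kappa}\}$, every element of
$t^{-j}\cA_{2j}$ is $O(\tau^Ct^{-j(1-2\kappa)})$. For large $\tau$ we therefore have,
on this set,
\[
|\Theta|\le C\tau^2t^{-1}g^{-2}\le C\tau^2t^{2\kappa-1}.
\]
By Taylor's formula, \eqref{wkb} is $O(t^{-\alpha}|\phi|)$ there.

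Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put
$v_a=\chi(t^\kappa g)\tilde v$. This function is smooth and has compact support in
$\Omega$ for each $\tau$. The cutoff satisfies
\[
|\pt^\beta[\chi(t^\kappa g)]|\le C_\beta g^{-|\beta|},\qquad
|\pt_\tau[\chi(t^\kappa g)]|\le C .
\]
Where $g\le2t^{-\kappa}$, each term of $E$ is consequently bounded by
$Cg^m\le Ct^{-\alpha}g^\epsilon$. Altogether,
\[
\|E\|\le Ct^{-\alpha},\qquad\|v_a-w\|_{L^\infty}\to0,\qquad
\|v_a-w\|\le C\tau^2t^{-1}\|g^{m-2}\|+Ct^{-\alpha}.
\]
Proposition \ref{pert} now gives a solution satisfying \eqref{rate} with $s=2$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Both parts rest on a condition which $w$ must satisfy if it stays close to a
solution.

\begin{lemma}\label{nec}
Let $d\ge2$ and $\phi\in L^2\cap L^\infty$, and let $u=Mv$ be a solution of
\eqref{4NLS}. Let $I\subset[1,\infty)$ be a closed interval of length one.
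Suppose that $g\in C^1(I;L^2)\cap C(I;H^4)$ satisfies
$\|g\|+\|g\|_{L^\infty}+\|\pt_\tau g\|+\|Gg\|\le K$ on $I$. Then
\[
\Big|\int_I\langle w,Gg\rangle\,d\tau\Big|\le CK\sup_I\|v-w\|,
\]
where $C$ may depend on $\|u(0)\|$ but not on $I$.
\end{lemma}

\begin{proof}
The equations for $v$ and $w$ give
\begin{align*}
\langle w,Gg\rangle={}&i\pt_\tau\langle v-w,g\rangle-i\langle v-w,\pt_\tau g\rangle\\
&-\langle v-w,Gg\rangle-\lambda\langle b(F(v)-F(w)),g\rangle .
\end{align*}
Since $p\le1$, H\"older's inequality bounds the last term by
\[
C(\|v\|+\|w\|)^p\|v-w\|\|g\|_{L^{2/(1-p)}}\le CK\|v-w\| .
\]
Integration over $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} {\rm(i)}]
Take $g=v_a=Pw$. By Lemma \ref{app} with $s=2$, Lemma \ref{nec} applies with $K$
independent of $I$. The same lemma and \eqref{G} give
\[
\re\langle w,Gv_a\rangle\ge\langle Gv_a,v_a\rangle-C\tau^4t^{-2}
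\ge\frac1{2t}\|\pt_{\mu_d}v_a\|^2-\frac Ct .
\]
We have $\|\pt_{\mu_d}(v_a-w)\|\le Ct^{-1/2}\|w\|_{H^2}\to0$. Since $b$ does not
depend on $\mu_d$,
\[
\|\pt_{\mu_d}w\|\ge\frac{p|\lambda|\tau}{1+p}\,
\big\|b\,\pt_{\mu_d}|\phi|^{1+p}\big\|-\|\pt_{\mu_d}\phi\| .
\]
The coefficient of $\tau$ is positive, because a nonzero function in $L^2$ cannot
have a modulus independent of $\mu_d$. Hence
$\re\langle w,Gv_a\rangle\ge c\tau^2e^{-\tau}$ for large $\tau$, with $c>0$. By
Lemma \ref{nec}, $\sup_{[n,n+1]}\|v-w\|\ge c'n^2e^{-n}$ for all large $n$, with
$c'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} {\rm(ii)}]
We choose $\phi$ so that, at a sequence of times, the phase correction moves a
fixed amount of mass to frequencies of size $\sqrt t$. Let $\tau_j=2^{2^j}$ and
$N_j=e^{\tau_j/2}$ for $j\ge1$, and put
\[
a(y)=1+\sum_{l\ge1}\tau_l^{-1}\cos(N_ly),\qquad
a_j(y)=1+\sum_{1\le l<j}\tau_l^{-1}\cos(N_ly).
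\]
The function $a$ is continuous and $1/2\le a\le3/2$. Take $\theta\in C_c^\infty$
with $0\le\theta\le1$ and $\theta=1$ on the unit ball. Define
\[
\phi(\mu)=\epsilon\,\theta(\mu)\rho(\mu)^{1/2}a(\mu_d)^{d/2},
\]
where $\epsilon>0$ is any number such that $c:=\lambda\epsilon^p$ satisfies
$|c|\le1/2$.

On the unit ball, $q=ca(\mu_d)$. Since $\tau_{j+1}=\tau_j^2$, we have there, for
$0\le\sigma\le1$,
\begin{equation}\label{phase}
q\cdot(\tau_j+\sigma)=c\tau_ja_j(\mu_d)+c\cos(N_j\mu_d)+q\sigma+O(\tau_j^{-1}).
\end{equation}
Let $\chi\in C_c^\infty$ be nonnegative, nonzero and supported in the unit ball.
We use the test functions
\[
g_j(\mu)=\chi(\mu)e^{-ic\tau_ja_j(\mu_d)}\cos(N_j\mu_d).
\]
For $k=1,2$, the $k$-th derivative of $\tau_ja_j$ is
$O(\tau_jN_{j-1}^k)=o(N_j^k)$. Derivatives in the other variables fall only on
$\chi$. At time $\tau_j+\sigma$ we have $t=N_j^2e^\sigma$, so \eqref{Gexp} gives
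\[
G(\tau_j+\sigma)g_j=\tfrac12e^{-\sigma}g_j+o(1)\quad\text{in }L^2,
\]
uniformly in $\sigma\in[0,1]$. In particular, Lemma \ref{nec} applies on
$[\tau_j,\tau_j+1]$ with $K$ independent of $j$.

By \eqref{phase} and the Riemann--Lebesgue lemma for periodic functions,
\begin{equation}\label{lim}
\lim_{j\to\infty}\int_{\tau_j}^{\tau_j+1}\langle w,Gg_j\rangle\,d\tau
=\frac{\kappa_c}2\int_0^1\int e^{-\sigma}e^{-iq\sigma}\chi\phi\,d\mu\,d\sigma,
\end{equation}
where
\[
\kappa_c=\frac1{2\pi}\int_0^{2\pi}e^{-ic\cos y}\cos y\,dy
=-\frac{i}{2\pi}\int_0^{2\pi}\sin(c\cos y)\cos y\,dy .
\]
The last integrand has constant sign, so $\kappa_c\ne0$. The double integral in
\eqref{lim} has positive real part, because $\phi>0$ on the support of $\chi$ and
$|q\sigma|\le3/4$. The limit in \eqref{lim} is therefore not zero. If a solution
satisfied \eqref{FSP}, Lemma \ref{nec} would force this limit to vanish. Hence no
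such solution exists.
\end{proof}

\end{document}
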